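\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Global Parameter Estimation in Loss Tomography\\ for Arbitrarily Overlapping Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Loss tomography infers the loss rates of network links from probes sent along multicast trees. Deng, Li, Zhu and Liu proved that in large samples the likelihood equation has a unique solution, which is the maximum likelihood estimate (MLE). Their setting requires trees that share a link to share everything below it. We extend this conclusion to every identifiable collection of trees, under either of two conditions: a probe at any branching node reaches some receiver with probability at least $1/e$, or the network has no undirected cycle. Outside an event of exponentially small probability, the likelihood then has exactly one critical point in the closed parameter cube, and the EM algorithm converges to it from every interior initial value. Some condition is necessary: the conclusion fails on a network with one cycle if $1/e$ is replaced by $1/100$. In the original setting we remove the large-sample and regularity assumptions altogether, and give a monotone algorithm that converges to an MLE for every sample.
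\end{abstract}

\noindent\textbf{Keywords:} network tomography, loss tomography, general topology, likelihood equation, EM algorithm.

\section{Introduction}

The loss rates inside a large network can seldom be measured directly. Loss tomography estimates them by sending probes from sources to receivers and recording which probes arrive. One multicast tree rarely covers all links of interest, so the data usually come from several overlapping trees. The resulting log-likelihood is not concave in the loss rates, and a basic question is whether a solution of the likelihood equation is really the MLE.

For a single tree, C\'aceres \emph{et al.} \cite{CDHT} answered this question in large samples by reducing the equation to one polynomial per node. Bu \emph{et al.} \cite{Bu} considered arbitrary collections of trees, characterized identifiability, and proposed the EM algorithm \cite{DLR}. Xi \emph{et al.} \cite{XMN} treated identifiability and the EM algorithm for flexicast experiments, which probe several subtrees of one tree. Zhu \cite{Zhu10} pointed out that the output of the EM algorithm in a general network had not been proved to be the MLE, and derived likelihood equations for trees that intersect in whole subtrees \cite{Zhu10,Zhu16}.

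The closest result is Theorem 1 of Deng \emph{et al.} \cite{DLZL}. It states that, as all sample sizes grow, their LE-$\xi$ algorithm finds a unique solution of the likelihood equation, which is the MLE. Their Corollary 1 draws the corresponding conclusion for the EM algorithm. These results have two limitations. First, each link must have the same subtree below it in every tree, which is what makes the model a full exponential family. This fails as soon as two trees cross a common link on their way to different receivers. Second, the data must satisfy regularity conditions, which are violated whenever the MLE assigns zero loss to a link. We know of no global result for arbitrary overlaps. For other latent tree models, Dagan \emph{et al.} \cite{DDK} excluded nontrivial spurious stationary points of the Gaussian population likelihood, and Clancy \emph{et al.} \cite{CLR} proved concavity near the true parameter in a binary model.

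In this paper we address both limitations. Our contributions are: 1) an explicit direction in which the expected log-likelihoods of all trees increase together; 2) uniqueness of the critical point and global convergence of the EM algorithm for arbitrary overlaps, under either of two conditions (Theorem \ref{main} and Corollary \ref{cor}); 3) an algorithm for the setting of \cite{DLZL} that is valid for every sample (Theorem \ref{every}); and 4) a proof that the unconditional version of Theorem \ref{main} is false (Theorem \ref{ring}).

Section 2 describes the model and Section 3 derives identities for the score. Section 4 proves the key inequality for one tree. Section 5 treats the likelihood equation of a general network, and Section 6 the EM algorithm. Section 7 gives counterexamples, and Section 8 concludes.

\section{Notations and Assumptions}

\subsection{Notations for General Topologies}
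A network is a directed graph with links $1,\dots,m$. A \emph{design} is a collection of directed trees $T_1,\dots,T_K$ that covers all links. The source of each tree has one outgoing link in that tree, the \emph{root link}, and the leaves are its receivers. A tree may be a path, and a node may play different roles in different trees.

Let $C_{k,i}$ be the set of child links of link $i$ in $T_k$. The design is \emph{compatible} if, for each $i$, this set is the same in all trees containing $i$. The designs of \cite{DLZL} are compatible.

A \emph{branching node} of $T_k$ has at least two children in $T_k$. Cutting $T_k$ at its branching nodes splits it into paths, called \emph{segments}.

\subsection{Stochastic Model}
Tree $T_k$ carries $n_k\ge1$ probes. A probe offered to link $i$ is dropped with probability $\theta_i$ and passes with probability $\alpha_i=1-\theta_i$, independently over links and probes. For each probe we observe the pattern $x$ of receivers that it reaches. Write $P_k(x;\alpha)$ for the probability of this pattern and $\hat P_k(x)$ for its empirical frequency. The log-likelihood is
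\[
L=\sum_kL_k,\qquad L_k(\alpha)=n_k\sum_x\hat P_k(x)\log P_k(x;\alpha),
\]
with $0\log0=0$. Stars denote true values.

Let $\beta_{k,i}$ be the probability that a probe at the lower end of link $i$ reaches a receiver of $T_k$. It equals $1$ for a leaf link. We have
\[
\gamma_{k,i}:=\alpha_i\beta_{k,i},\qquad \xi_{k,i}:=1-\gamma_{k,i},\qquad
1-\beta_{k,i}=\prod_{j\in C_{k,i}}\xi_{k,j}\quad\text{if }C_{k,i}\ne\emptyset .
\]

The law $P_k$ depends only on the pass rates of the segments of $T_k$. Conversely, these rates are smooth functions of $P_k$. Indeed, if the paths to receivers $r$ and $r'$ separate at $v$, the probability of reaching $v$ is $P(r\text{ receives})P(r'\text{ receives})/P(\text{both receive})$. Hence the Fisher information of the log segment rates of one tree is positive definite at interior points. Following \cite{Bu}, we call the design \emph{identifiable} if the linear map from $\log\alpha$ to the log rates of all segments of all trees is injective.

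\subsection{Parameter Space}
We maximize $L$ over the closed cube $[0,1]^m$. Put
\[
g_{k,i}=\frac{\partial L_k}{\partial\log\alpha_i},\qquad g_i=\sum_kg_{k,i}.
\]
A \emph{critical point} is a point $\alpha\in(0,1]^m$ with $L(\alpha)>-\infty$ and
\[
g_i\ge0,\qquad \theta_ig_i=0\qquad\text{for all }i.
\]
In the open cube, the critical points are the solutions of the likelihood equation. If every link lies on the path of some received probe, then $L=-\infty$ whenever some $\alpha_i=0$. In that case every local maximizer on the closed cube is a critical point.

\section{Statistics and Likelihood Function}

Let $y_{k,i}$ count the probes of $T_k$ received somewhere below link $i$. Let $z_{k,i}=y_{k,j}-y_{k,i}$, where $j$ is the parent link of $i$ in $T_k$; for the root link, let $z_{k,i}=n_k-y_{k,i}$. These are the internal views of \cite{DLZL}. A probe contributes a factor $\alpha_i$ for each link it is known to pass, and a factor $\xi_{k,i}$ for each maximal subtree in which it is not received. Therefore
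\begin{equation}\label{lik}
L_k=\sum_{i\in T_k}\big[y_{k,i}\log\alpha_i+z_{k,i}\log\xi_{k,i}\big].
\end{equation}

Let $U_{k,i}$ and $M_{k,i}$ be the expected numbers of probes of $T_k$ that reach the upper and the lower end of link $i$, computed under $\alpha$ conditionally on the data. Clearly $y_{k,i}\le M_{k,i}\le U_{k,i}\le n_k$.

\begin{proposition}\label{ident}
If $\alpha\in(0,1]^m$ and $L_k(\alpha)>-\infty$, then for every $i\in T_k$,
\begin{align}
M_{k,i}-g_{k,i}&=\alpha_i(U_{k,i}-g_{k,i}),\label{ia}\\
\xi_{k,i}(U_{k,i}-g_{k,i})&=U_{k,i}-y_{k,i},\label{ib}\\
(1-\beta_{k,i})(M_{k,i}-g_{k,i})&=M_{k,i}-y_{k,i}.\label{ic}
\end{align}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{ident}]
By continuity we may take $\alpha$ in the open cube. We drop the subscripts. A probe that is offered to the link and is not received below it was dropped on the link with conditional probability $\theta/\xi$, whatever is observed elsewhere. Hence $U-M=(U-y)\theta/\xi$. The score is the conditional mean of the complete-data score, so $g=M-(U-M)\alpha/\theta$, that is, $U-M=\theta(U-g)$. These two relations give \eqref{ia} and \eqref{ib}. Subtracting the second relation from \eqref{ib} and using $\xi-\theta=\alpha(1-\beta)$ gives \eqref{ic}.
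\end{proof}

The proof applies to any distribution $\hat P_k$, empirical or not. Write $y_i,z_i,U_i,M_i$ and $N_i$ for the sums of $y_{k,i},z_{k,i},U_{k,i},M_{k,i}$ and $n_k$ over the trees containing $i$. Summing \eqref{ia} gives $\theta_ig_i=M_i-\alpha_iU_i$. Thus every critical point satisfies
\begin{equation}\label{apriori}
\alpha_i=M_i/U_i\ge y_i/N_i .
\end{equation}

\section{Expected Likelihood of a Single Tree}

In this section we fix one tree and treat each of its $d$ segments as a link. The source is node $0$. Link $v$ runs from node $f(v)$ to node $v$, has pass rate $a_v$, and has child links $C_v$. Every node other than the source is now a leaf or a branching node. Fix $a^*\in(0,1)^d$ and let
\[
\ell(a)=\sum_xP(x;a^*)\log P(x;a).
\]
On $(0,1]^d$, this is finite exactly when all leaf links have $a_v<1$.

Let $A_v$ and $B_v$ be the probabilities of reaching node $v$ under $a$ and $a^*$, respectively, and let $\rho_v=A_v/B_v$. For an increasing function $\phi$, define
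\[
h_v=\phi(\rho_{f(v)})-\phi(\rho_v),\qquad S(a)=\sum_vh_v\frac{\partial\ell}{\partial\log a_v}.
\]

\subsection{A Direction of Ascent}

\begin{proposition}\label{ascent}
Suppose that either
\begin{enumerate}
\item[(i)] $\phi(x)=\log x$, and $\beta_v^*\ge1/e$ at every branching node $v$; or
\item[(ii)] $\phi(x)=x$.
\end{enumerate}
Then $S(a)>0$ for every $a\in(0,1]^d$ with $a\ne a^*$ and $\ell(a)>-\infty$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{ascent}]
We write $S$ as a sum of nonnegative terms, one for each link and one for each branching node. Apply Proposition \ref{ident} with $n=1$ and $\hat P=P(\cdot\,;a^*)$. Then
\[
g_v=\partial\ell/\partial\log a_v,\qquad y_v=B_v\beta_v^*=B_{f(v)}\gamma_v^*,\qquad U_v=M_{f(v)},
\]
where $M_0=y_0=1$. At the source and at the leaves, $M_v=B_v$.

Since $M_{f(v)}\ge y_{f(v)}>y_v$, identity \eqref{ib} gives $\xi_v>0$, $M_{f(v)}>g_v$ and
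\begin{equation}\label{gB}
g_v\le y_v\le B_v.
\end{equation}
By \eqref{ia}, we also have $M_v>g_v$, and
\[
\lambda_v:=\frac{A_v}{M_v-g_v}=\frac{A_{f(v)}}{M_{f(v)}-g_v}>0.
\]

\emph{Step 1: the decomposition.} Hold $g_v$ and $\lambda_v$ fixed. For variables $M>\max(g_v,0)$ and $B>0$, put $t=1-g_v/M$ and $D=M/B$, and define
\begin{align*}
\Psi_v(M,B)&=-M(\log t)\,[\phi(\lambda_vtD)-\phi(\lambda_vt)],\\
G_v(M,B)&=g_v\phi(\lambda_vtD)-\Psi_v(M,B).
\end{align*}
At $(M,B)=(M_u,B_u)$, where $u$ is either end of link $v$, we have $\lambda_vtD=\rho_u$ and $\lambda_vt=A_u/M_u$. So $h_vg_v$ is the value of $G_v+\Psi_v$ at the upper end minus its value at the lower end. Moreover, $\Psi_v$ vanishes when $M=B$, and hence at the source and the leaves. It follows that
\begin{equation}\label{decomp}
S=\sum_v\big[G_v(M_{f(v)},B_{f(v)})-G_v(M_v,B_v)\big]+\sum_{v\text{ branching}}J_v,
\end{equation}
where
\[
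J_v=M_v\Big[\phi\Big(\frac{A_v}{B_v}\Big)-\phi\Big(\frac{A_v}{M_v}\Big)\Big]
\log\frac{1-g_v/M_v}{\prod_{j\in C_v}(1-g_j/M_v)}.
\]

\emph{Step 2: the link terms.} We first increase $M$ from $M_v$ to $M_{f(v)}$ with $B=B_v$ fixed. We then increase $B$ from $B_v$ to $B_{f(v)}>B_v$. We show that neither move decreases $G_v$. Note that $\partial_M(M\log t)=t^{-1}-1+\log t\ge0$.

In case (i), $G_v=g_v\log[\lambda_v(M-g_v)/B]+M\log t\,\log D$. Therefore
\[
\partial_MG_v=(1+\log D)(t^{-1}-1+\log t).
\]
This is nonnegative during the first move, because $D\ge y_v/B_v=\beta_v^*\ge1/e$.

In case (ii), $G_v=\lambda_v(M-g_v)[(g_v+M\log t)/B-\log t]$. Therefore
\[
\lambda_v^{-1}\partial_MG_v=(t-1-\log t)+Dq(t),\qquad q(t)=(1+t)\log t-2(t-1).
\]
Since $q(1)=0$ and $q'(t)=t^{-1}-1+\log t\ge0$, this is nonnegative for $t\ge1$. For $t<1$ we have $q(t)\le0$, and \eqref{gB} gives $D(1-t)=g_v/B_v\le1$. Hence
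\[
\lambda_v^{-1}\partial_MG_v\ge t-1-\log t+\frac{q(t)}{1-t}=\frac{1-t^2+2t\log t}{1-t}\ge0.
\]
The last numerator is nonnegative because it vanishes at $t=1$ and has derivative $2(1-t+\log t)\le0$.

For the second move, in both cases,
\[
G_v=M(1-t+\log t)\,\phi(\lambda_vtM/B)-M(\log t)\,\phi(\lambda_vt).
\]
As $1-t+\log t\le0$, this is nondecreasing in $B$. It is strictly increasing unless $t=1$. So each link term in \eqref{decomp} is nonnegative, and it is positive unless $g_v=0$.

\emph{Step 3: the node terms.} Put $x=B_v/M_v\le1/\beta_v^*$. By \eqref{ib}, \eqref{ic} and $1-\beta_v=\prod_{j\in C_v}\xi_j$, the ratio inside the logarithm in $J_v$ equals
\[
\frac{1-x\beta_v^*}{\prod_{j\in C_v}(1-x\gamma_j^*)}.
\]
We use the convexity argument of \cite[Lemma 1]{CDHT}. On $[0,1/\beta_v^*]$ the denominator is strictly convex in $x$, since $|C_v|\ge2$ and $0<\gamma_j^*<\beta_v^*$. It agrees with the linear numerator at $x=0$ and $x=1$. Thus the logarithm has the sign of $M_v-B_v$. So does the bracket in $J_v$. Hence $J_v\ge0$, with equality only if $M_v=B_v$.

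We conclude that $S\ge0$. If $S=0$, then $g_v=0$ and $M_v=B_v$ for all $v$, and \eqref{ia} gives $a_v=B_v/B_{f(v)}=a_v^*$.
\end{proof}

\subsection{Stability under Sampling Error}
Let $\sigma(x)=\sum_vh_v\,\partial\log P(x;a)/\partial\log a_v$, so that $S=\sum_xP(x;a^*)\sigma(x)$. For a distribution $\hat P$ on the patterns, put
\[
\hat S=\sum_x\hat P(x)\sigma(x),\qquad
\varepsilon=\max_x\Big|\frac{\hat P(x)}{P(x;a^*)}-1\Big|,\qquad w=\log a^*-\log a.
\]
The score is unbounded near the boundary of the cube, so the next bound does not follow from uniform convergence.

\begin{proposition}\label{stable}
Assume (i) or (ii) of Proposition \ref{ascent}, and fix $0<p_1<\min_va_v^*$. There are constants $\varepsilon_0,c,c'>0$ such that
\[
\hat S\ge c\|w\|^2-c'\varepsilon^2
\]
whenever $\varepsilon\le\varepsilon_0$, $a\in[p_1,1]^d$ and $\ell(a)>-\infty$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{stable}]
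Near $w=0$ we have $h=w+O(\|w\|^2)$ and $\sigma(x)=O(\|w\|)$. Thus $S=w^\top Iw+O(\|w\|^3)$, where $I$ is the positive definite Fisher information. So there are $\delta,c_1,c_2>0$ such that, for $\|w\|\le\delta$,
\[
\hat S\ge c_1\|w\|^2-c_2\varepsilon\|w\|\ge\frac{c_1}{2}\|w\|^2-\frac{c_2^2}{2c_1}\varepsilon^2.
\]

For $\|w\|\ge\delta$, we first bound $\sigma$ from below. In the two cases, $h_v$ equals $\log(a_v^*/a_v)$ and $\rho_{f(v)}(1-a_v/a_v^*)$, respectively. On $[p_1,1]^d$ it is therefore bounded, and it is at most a constant times $1-a_v$. The derivatives of $\log a_v$ and $\log(1-a_v)$ in the direction $h$ are $h_v$ and $-a_vh_v/(1-a_v)$, so both are bounded below. Each $P(x;a)$ is a sum of products of at most $d$ factors $a_v$ or $1-a_v$. Hence $\sigma(x)\ge-c_3$ uniformly in $x$ and $a$. The bound extends by continuity to points where internal links have rate $1$.

Next let $v$ be a leaf. The pattern in which only $v$ misses the probe has probability $(1-a_v)\prod_{u\ne v}a_u$. As $a_v\to1$, $h_v$ stays below a negative constant, so $\sigma\to+\infty$ for this pattern. Consequently $S\to+\infty$, uniformly in the other coordinates. By compactness and Proposition \ref{ascent}, $S\ge c_4>0$ on $\|w\|\ge\delta$. Since $\sigma+c_3\ge0$, on this set
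\[
\hat S\ge(1-\varepsilon)(S+c_3)-c_3\ge c_4/2
\]
for small $\varepsilon$. As $w$ is bounded, the claim follows.
\end{proof}

\section{Likelihood Equation for General Networks}

\subsection{Arbitrarily Overlapping Trees}
We consider two conditions.
\begin{enumerate}
\item[(A)] In every tree, a probe at any branching node reaches at least one receiver below that node with true probability at least $1/e$.
\item[(B)] The network has no cycle when directions are ignored. Two links joining the same pair of nodes count as a cycle.
\end{enumerate}
Condition (A) puts no restriction on the topology. It holds if every source-to-receiver path loses at most $63\%$ of its probes. It also holds, for trees of any depth, if every segment loses at most $44\%$; this follows by induction from $1-(1-0.56/e)^2>1/e$. Condition (B) puts no restriction on the rates, and covers all flexicast experiments.

\begin{thm}\label{main}
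Let the design be identifiable, let $\alpha^*\in(0,1)^m$, and assume (A) or (B). There are constants $c,c'>0$, depending only on the design and $\alpha^*$, such that the following holds for all sample sizes with probability at least $1-c'\exp(-c\min_kn_k)$. The log-likelihood has exactly one critical point. This point lies in $(0,1)^m$, is the only solution of the likelihood equation there, and is the unique MLE over $[0,1]^m$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varepsilon_k$, $w_k$ and $\hat S_k$ be the quantities of Section 4 for the tree $T_k$, and let $n_{\min}=\min_kn_k$. For a small constant $\eta\in(0,1/4]$, consider the event
\begin{equation}\label{event}
n_k\varepsilon_k^2\le\eta\,n_{\min}\qquad\text{for all }k.
\end{equation}
By Hoeffding's inequality, it fails with probability at most $\sum_{k,x}2\exp\{-2\eta\,n_{\min}P_k(x;\alpha^*)^2\}$.

Assume \eqref{event}. Then $\varepsilon_k\le\sqrt\eta\le1/2$, so every pattern is observed. Also $y_i/N_i\ge p_0$, where $2p_0$ is the minimum over the trees of the true probability that all receivers get a probe. In particular, a maximizer of $L$ exists and is a critical point. By \eqref{apriori}, every critical point lies in $[p_0,1]^m$.

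Let $\alpha$ be any critical point. We choose one direction $h$ for the whole network. Under (A), take $h_i=\log(\alpha_i^*/\alpha_i)$. Under (B), there are positive node weights $\varrho$ such that
\[
\varrho_v/\varrho_u=\alpha_i/\alpha_i^*\qquad\text{for every link }i\text{ from }u\text{ to }v.
\]
We normalize them to equal $1$ at a fixed node of each component, and take $h_i=\varrho_u-\varrho_v$. In both cases $h_i<0$ when $\alpha_i=1$, so $\sum_ih_ig_i\le0$.

The score $g_{k,i}$ is constant along each segment of $T_k$, and the $h_i$ telescope along the segment. Hence
\[
0\ge\sum_ih_ig_i=\sum_kn_k\omega_k\hat S_k.
\]
Under (A), $\omega_k=1$ and $\hat S_k$ is formed with $\phi=\log$. Under (B), $\omega_k$ is the weight of the source of $T_k$ and $\phi(x)=x$. The $\omega_k$ are bounded away from $0$ and $\infty$ on $[p_0,1]^m$. For small $\eta$, Proposition \ref{stable} with $p_1=p_0^m$ now gives
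\[
\sum_kn_k\|w_k\|^2\le c_5\sum_kn_k\varepsilon_k^2\le c_5K\eta\,n_{\min}.
\]
By identifiability, $\|\log\alpha-\log\alpha^*\|\le c_6\sqrt\eta$, where $c_6$ does not depend on $\eta$ or the sample sizes.

Fix a closed ball in $(-\infty,0)^m$ around $\log\alpha^*$ on which the expected log-likelihood of each tree has a negative definite Hessian in its log segment rates. For small $\eta$, the same is true of each $L_k$. By identifiability, $L$ is then strictly concave in $\log\alpha$ on the ball. For small $\eta$, the ball also contains all critical points, so there is only one.
\end{proof}

No balance between the sample sizes is required.

\subsection{Compatible Trees and Arbitrary Samples}
Now let the design be compatible, so that $C_i,\beta_i,\gamma_i,\xi_i$ do not depend on the tree. Let $F_i=\{j:i\in C_j\}$ be the set of parent links of $i$, and let $\nu_i$ be the number of probes whose root link is $i$. Summing \eqref{lik} gives
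\begin{equation}\label{clik}
L=\sum_i\big[y_i\log\alpha_i+z_i\log\xi_i\big],\qquad z_i=\nu_i+\sum_{j\in F_i}y_j-y_i\ge0.
\end{equation}

Every $\xi_j$ is nonincreasing in $\alpha$, so $\alpha_i=0$ is optimal when $y_i=0$. We delete such links from each tree, together with whatever lies below them in that tree. This preserves compatibility and the remaining counts $y_j$, and it creates no new leaves. We may therefore assume $y_i>0$ for all $i$.

Let $u_i$ be the unconditional expected number of probes offered to link $i$ under $\alpha$, so that $u_i=\nu_i+\sum_{j\in F_i}\alpha_ju_j$. The likelihood equation solved by LE-$\xi$ amounts to $u_i\gamma_i=y_i$. We replace it by the \emph{truncated likelihood equation}
\begin{equation}\label{trunc}
\alpha_i=\min\Big\{1,\frac{y_i}{u_i\beta_i}\Big\},\qquad i=1,\dots,m.
\end{equation}

\begin{center}
\begin{tabular}{l}
\hline
\textbf{Algorithm 1. Solving the truncated likelihood equation}\\ \hline
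\textbf{Input:} the counts $y_i$, $\nu_i$ and $N_i$.\\
\textbf{Output:} estimates $\alpha^{(0)},\alpha^{(1)},\dots$\\
\textbf{Procedure:} set $u^{(0)}_i=N_i$, and for $r=0,1,\dots$ perform one sweep:\\
\quad Upward pass, children before parents:\\
\qquad $\beta_i=1$ for a leaf link, and $\beta_i=1-\prod_{j\in C_i}(1-\gamma_j)$ otherwise;\\
\qquad $\gamma_i=\min\{\beta_i,\ y_i/u_i^{(r)}\}$ and $\alpha_i^{(r)}=\gamma_i/\beta_i$.\\
\quad Downward pass, parents before children:\\
\qquad $u_i^{(r+1)}=\nu_i+\sum_{j\in F_i}\min\{u_j^{(r+1)},\ y_j/\beta_j\}$.\\ \hline
\end{tabular}
\end{center}

\begin{thm}\label{every}
For every compatible design and every sample, reduced as above, the following hold.
\begin{enumerate}
\item[(a)] A point of $(0,1]^m$ is an MLE if and only if it is a critical point, and if and only if it solves \eqref{trunc}.
\item[(b)] The sequence $\alpha^{(r)}$ converges to an MLE $\hat\alpha$.
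\item[(c)] If every non-leaf link has at least two children, the MLE is unique. With $p=\min_iy_i/N_i$ and $\kappa=2(1-p)/(2-p)<1$,
\[
\|\log\alpha^{(r)}-\log\hat\alpha\|_\infty\le2\kappa^r\log(1/p).
\]
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{every}]
(a) Every MLE is critical. At a critical point, $U_i=\nu_i+\sum_{j\in F_i}M_j$ and \eqref{apriori} give $U_i=u_i$. Summing \eqref{ib} over the trees then gives $\xi_ig_i=y_i-u_i\gamma_i$. So $u_i\gamma_i\le y_i$, with equality if $\alpha_i<1$. This is \eqref{trunc}.

Now let $\hat\alpha$ solve \eqref{trunc}, and mark the associated quantities with hats. We claim that $\hat u_i\ge y_i$. If this holds for all $j\in F_i$, then $\hat\alpha_j\hat u_j=\min\{\hat u_j,y_j/\hat\beta_j\}\ge y_j$, and so $\hat u_i\ge y_i+z_i$. The claim follows by induction.

Put $\tilde y_i=\hat u_i\hat\gamma_i\le y_i$, and let $\tilde L$ be \eqref{clik} with $\tilde y$ in place of $y$. This is the expected log-likelihood when the data are generated by $\hat\alpha$, so $\hat\alpha$ maximizes it. If $\tilde y_i<y_i$, then $\hat\alpha_i=1$ and $\hat\beta_i<y_i/\hat u_i\le1$; in particular $i$ is not a leaf. On the open cube we therefore have
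\[
L-\tilde L=\sum_{i:\,\tilde y_i<y_i}(y_i-\tilde y_i)\psi_i,\qquad
\psi_i=\log\frac{\alpha_i(1-\beta_i)}{1-\alpha_i\beta_i}\le0,
\]
where the $\psi_i$ are the natural parameters of \cite{DLZL}. Each $\psi_i$ in this sum tends to $0$ as $\alpha\to\hat\alpha$. By continuity, $L\le\tilde L\le\tilde L(\hat\alpha)=L(\hat\alpha)$ on the closed cube.

(b) Let $\Phi$ be the map $u^{(r)}\mapsto u^{(r+1)}$. The upward pass $u\mapsto\beta$ and the downward pass $\beta\mapsto u$ are both continuous and reverse the coordinatewise order. So $\Phi$ is continuous and preserves the order. It maps the box $\{u:y_i\le u_i\le N_i\}$ into itself, by the induction in (a) and the identity $N_i=\nu_i+\sum_{j\in F_i}N_j$. Hence $u^{(r)}$ decreases to a fixed point. Since $\min\{u_j,y_j/\beta_j\}=\alpha_ju_j$, the upward pass maps the fixed points in the box onto the solutions of \eqref{trunc}. Now apply (a).

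(c) If $p=1$, the box is a single point. Let $p<1$. For $u$ in the box, induction on the upward pass gives $\gamma_j\ge p$ for all $j$. With $o_j=\gamma_j/(1-\gamma_j)\ge p/(1-p)$,
\[
\sum_{j\in C_i}\frac{\partial\log\beta_i}{\partial\log\gamma_j}
=\frac{\sum_jo_j}{\prod_j(1+o_j)-1}
\le\frac{\sum_jo_j}{\sum_jo_j+\frac12\sum_j\sum_{l\ne j}o_jo_l}
\le\Big(1+\frac{p}{2(1-p)}\Big)^{-1}=\kappa.
\]
The summands are nonnegative, and the bound extends by continuity to $\gamma_j=1$. Suppose that $\log u$ changes by at most $\Delta$ in the maximum norm. By induction, each $\log\beta_i$ changes by at most $\kappa\Delta$, and each $\log\gamma_i$ by at most $\Delta$. The downward pass uses only sums and minima, so $\log\Phi(u)$ changes by at most $\kappa\Delta$. Thus $\Phi$ is a $\kappa$-contraction of a box with logarithmic diameter $\log(1/p)$. Uniqueness follows, and so does the bound, because $\log\alpha_i=\min\{0,\log y_i-\log u_i-\log\beta_i\}$.
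\end{proof}

A sweep costs $O(m+\sum_i|C_i|)$ arithmetic operations. If all links entering a node have the same children, as in \cite{DLZL}, the sums and products can be shared and the cost is $O(m)$. Under (c), when $p\ge0.95$, each sweep reduces the error bound by a factor of more than ten.

For irregular samples, one remedy suggested in \cite{DLZL} is to project the LE-$\xi$ estimate onto the cube. This can be far from the MLE. Consider a root link with two leaf links, and let the patterns $11,10,01,00$ occur $1,4,4,1$ times. LE-$\xi$ gives $\alpha=(5/2,1/5,1/5)$, whose projection is $(1,1/5,1/5)$. The solution of \eqref{trunc} is $(1,1/2,1/2)$.

\section{Consequences for the EM Algorithm}

For any design, an EM step maximizes
\[
Q(\theta')=\sum_i\big[M_i\log(1-\theta_i')+(U_i-M_i)\log\theta_i'\big],
\]
where $U_i$ and $M_i$ are computed at the current value $\theta$. By \eqref{ia}, the step is
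\begin{equation}\label{em}
\theta_i'=1-M_i/U_i=\theta_it_i,\qquad t_i=1-g_i/U_i.
\end{equation}
Recall that $L(\theta'')-L(\theta)\ge Q(\theta'')-Q(\theta)$ for every $\theta''$ \cite{DLR}. Since $Q$ is concave,
\begin{equation}\label{segment}
L\ge L(\theta)\quad\text{on the line segment from }\theta\text{ to }\theta'.
\end{equation}

Every face $\theta_i=0$ is invariant under \eqref{em}, so the algorithm can have fixed points that are not critical. To exclude them as limits, we use the main theorem of Absil, Mahony and Andrews \cite{AMA}. It states that a bounded sequence $(s_r)$ in $\mathbb R^m$ converges if, for some real analytic function $f$ and some $c>0$,
\[
f(s_{r+1})-f(s_r)\ge c\,\|\nabla f(s_r)\|\,\|s_{r+1}-s_r\|\qquad\text{for all }r,
\]
and $f(s_{r+1})=f(s_r)$ implies $s_{r+1}=s_r$.

\begin{proposition}\label{emconv}
For any design and any sample with all $y_i>0$, the EM iterates from any point of $(0,1)^m$ converge to a critical point.
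\end{proposition}

\begin{proof}[Proof of Proposition \ref{emconv}]
The iterates stay in the compact set $\{L\ge L(\theta^{(0)})\}$. There $g_i$ and $1/\alpha_i$ are bounded, and $1\le U_i\le N_i$. Put $s_i=\sqrt{\theta_i}$. The Bernoulli Kullback--Leibler divergence $\mathrm{kl}$ dominates the squared Hellinger distance, so
\[
L(\theta')-L(\theta)\ge\sum_iU_i\,\mathrm{kl}(\theta_i',\theta_i)\ge\|s'-s\|^2.
\]
Furthermore,
\[
|s_i'-s_i|=\frac{s_i|g_i|}{U_i(1+\sqrt{t_i})},\qquad \frac{\partial L}{\partial s_i}=-\frac{2s_ig_i}{\alpha_i},
\]
so $\|s'-s\|\ge c\|\nabla_sL\|$. The likelihood $f=e^L$ is a polynomial in $s$, and $f(s')-f(s)\ge f(s)[L(\theta')-L(\theta)]$. Both conditions of \cite{AMA} follow. Hence the iterates converge to a point $\bar\theta$, and \eqref{em} gives $\bar\theta_ig_i(\bar\theta)=0$.

It remains to show that $g_i(\bar\theta)\ge0$. If $y_i=N_i$, then $g_i=N_i$ identically. All links with $y_i<N_i$ keep a positive loss rate at every iteration, by the following induction. Take a probe whose tree contains $i$ and which was not received below $i$. Consider the history in which it passes its confirmed links and the links leading to $i$, and is dropped on every other link that it meets. This history agrees with the observation. It uses drops only on links $j$ with $y_j<N_j$, so it has positive probability. Hence $U_i>M_i$ and $\theta_i'>0$. If $g_i(\bar\theta)<0$, then by \eqref{em} the positive sequence $\theta_i^{(r)}$ would eventually grow geometrically, which is impossible.
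\end{proof}

Combining Proposition \ref{emconv} with Theorems \ref{main} and \ref{every} gives the following.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{main}, with probability at least $1-c'\exp(-c\min_kn_k)$, the EM algorithm converges to the MLE from all initial values in $(0,1)^m$. For a compatible design, it converges to an MLE from all such initial values for every sample, once the links with $y_i=0$ are deleted.
\end{corollary}

\section{Counterexamples}

\subsection{Large Samples}
One would like Theorem \ref{main} to hold for all identifiable designs and all rates. It does not.

\begin{thm}\label{ring}
There are an identifiable design on a network with exactly one cycle, a parameter $\alpha^*\in(0,1)^m$ satisfying (A) with $1/100$ in place of $1/e$, fixed ratios of sample sizes, and a nonempty open set $\mathcal O\subset(0,1)^m$ with the following property. With probability tending to one as the sample sizes grow, the likelihood equation has at least two solutions in $(0,1)^m$, and the EM algorithm started anywhere in $\mathcal O$ converges to a point that is not an MLE.
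\end{thm}

\begin{proof}[Proof of Theorem \ref{ring}]
Take a directed ring on the nodes $0,\dots,20$. Link $i$ runs from $i-1$ to $i$ for $1\le i\le20$, and link $0$ runs from $20$ to $0$. Attach $100$ leaf links to node $20$. The design consists of:
\begin{itemize}
\item one multicast tree, formed by link $20$ and the leaf links;
\item for each $i=1,\dots,20$, the path formed by all ring links except link $i$;
\item for each leaf link, the path formed by links $1,\dots,20$ and that leaf link.
\end{itemize}
The true pass rate is $0.99$ on links $1,\dots,20$, and $b^*=0.00012$ on the other links. At the only branching node, $\beta^*=1-(1-b^*)^{100}\in(0.011,0.012)$.

Equating the log pass rates of the paths to their true values gives a linear system. Its solutions form the curve $\alpha(a)$ given by
\[
\alpha_1=\dots=\alpha_{20}=a,\qquad \alpha_0=b^*(0.99/a)^{19},\qquad
\text{leaf rates }b=b^*(0.99/a)^{20}.
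\]
The multicast tree determines $a$, so the design is identifiable. The curve lies in the open cube when $a<1$ and $b<1$.

Let $\ell_0$ be the expected log-likelihood of one multicast probe, and let $H(a)=\ell_0(\alpha(a))$. Put $y=0.99\beta^*$, $y'=0.99b^*$ and $\beta=1-(1-b)^{100}$. By \eqref{lik},
\[
H(a)=y\log a+100\big[y'\log b+(y-y')\log(1-b)\big]+(1-y)\log(1-a\beta).
\]
Differentiating and dropping the negative terms in $y'$ gives
\[
aH'(a)\le y\Big(1+\frac{2000\,b}{1-b}\Big)-(1-y)\frac{a\,[\beta-2000\,b(1-b)^{99}]}{1-a\beta}.
\]
Let $a_0=0.99\cdot500^{-1/20}\in(0.72,0.73)$, where $b=0.06$. There $(1-b)^{99}<0.0022$, $\beta>0.997$ and $a/(1-a\beta)>2.55$. Hence
\[
a_0H'(a_0)<0.012\cdot129-0.988\cdot2.55\cdot0.733<0.
\]
Also $H\to-\infty$ as $b\uparrow1$. So there are $a_1<a_2<a_0$, with $\alpha(a_1)$ in the open cube, such that $H(a_2)>\max\{H(a_0),H(a_1)\}$.

Choose $\delta>0$ so that the arc $\alpha([a_1,a_0])$ lies in $(\delta,1-\delta)^m$, and let
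\[
\mathcal K=\{\alpha\in[\delta,1-\delta]^m:\ a_1\le\alpha_{20}\le a_0\}.
\]
Let $\ell_1$ be the sum of the expected log-likelihoods of one probe on each path, minus its value at $\alpha^*$. Then $\ell_1\le0$, with equality exactly on the curve. The compact set $\{\alpha\in\partial\mathcal K:\ell_0(\alpha)\ge H(a_2)\}$ does not meet the curve. Thus, for a large integer $W$, the function $\ell=\ell_0+W\ell_1$ is smaller than $\ell(\alpha(a_2))=H(a_2)$ throughout $\partial\mathcal K$. By identifiability, $\alpha^*\notin\mathcal K$ is its unique maximizer. So, for a small open neighborhood $\mathcal O\subset\mathcal K$ of $\alpha(a_2)$,
\begin{equation}\label{trap}
\max_{\partial\mathcal K}\ell<\inf_{\mathcal O}\ell,\qquad \max_{\mathcal K}\ell<\ell(\alpha^*).
\end{equation}

Send $n$ probes on the multicast tree and $Wn$ on each path. Up to an additive constant, $L/n$ converges to $\ell$ almost surely, uniformly on compact subsets of the open cube. Hence \eqref{trap} holds for $L$ with probability tending to one. Then $L$ has a local maximum in the interior of $\mathcal K$, and $\mathcal K$ contains no MLE. The same convergence gives a second interior local maximum near $\alpha^*$. By \eqref{segment}, EM iterates started in $\mathcal O$ never leave $\mathcal K$, and by Proposition \ref{emconv} they converge.
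\end{proof}

\subsection{Small Samples}
Theorem \ref{every}(a) does not extend to incompatible designs, even under (B). Take a root link $1$ with leaf links $2,3,4$, and the identifiable design $T_1=\{1,2,3\}$, $T_2=\{1,4\}$. Suppose that one probe on $T_1$ reaches both receivers, another reaches neither, and three probes on $T_2$ all arrive. The likelihood is
\[
\alpha_1^4\alpha_2\alpha_3\alpha_4^3\,(\theta_1+\alpha_1\theta_2\theta_3).
\]
At $\alpha=(4/5,1,1,1)$ we have $g=(0,1,1,3)$, and at $\alpha=(1,1/2,1/2,1)$ we have $g=(1,0,0,3)$. Both points are critical, but their likelihoods are $256/3125$ and $1/16$. So the exceptional event in Theorem \ref{main} cannot be removed.

\section{Conclusion}

Overlapping trees need not share an exponential family parametrization, but under (A) or (B) they share a direction of ascent. This is enough to make the MLE the only critical point in large samples, and to make the EM algorithm converge to it globally. For compatible trees, every critical point is an MLE in every sample, and the truncated likelihood equation finds one even on the boundary. The counterexamples show that neither result holds for all designs without a hypothesis.

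Two quantitative questions remain open. We have not determined the smallest constant that can replace $1/e$ in (A), only that it lies between $1/100$ and $1/e$. Also, the constants in Theorem \ref{main} come partly from compactness, so their dependence on the size of the network is not explicit.

\end{document}
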